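\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{\bfseries Proposition}
\newtheorem{lem}{\bfseries Lemma}
\newtheorem{thm}{\bfseries Theorem}
\newtheorem{cor}{\bfseries Corollary}
\DeclareMathOperator{\End}{End}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\CP{{\mathcal P}}
\def\CQ{{\mathcal Q}}
\def\CL{{\mathcal L}}
\def\CA{{\mathcal A}}
\begin{document}

\begin{center}
{\bf\Large\sc Higher simplex equations, Pauli groups,\\[1mm]
and spectral parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{2mm}

\begin{abstract}
We show that, for $n\geq 4$, every nondegenerate irreducible solution to the quantum $n$--simplex equation with finitely many states consists of Clifford operators. Both assumptions are conditions of maximal rank, and no ansatz or symmetry is imposed. It follows that, for a given number of states, such solutions form finitely many gauge classes, so they carry no spectral parameters. The theorem is false for the tetrahedron equation, and it is false without irreducibility.
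\end{abstract}

\section{Introduction}

Throughout, $n\geq 2$ and $D\geq 2$ are integers, and tensor products are ungraded and taken over $\C$.

Attach a copy $V_{ij}=V_{ji}$ of $\C^D$ to each pair of distinct indices from $\{1,\ldots,n+1\}$, and let $R_i$ be an operator on $\bigotimes_{j\neq i}V_{ij}$. The {\em $n$--simplex equation} is
\begin{equation}\label{simp}
 R_1R_2\cdots R_{n+1}=R_{n+1}\cdots R_2R_1\,.
\end{equation}
The operators $R_i$ need not be copies of one another. For $n=2$ this is the Yang--Baxter equation. For $n=3$, after the pairs $12,13,14,23,24,34$ are renamed $1,\ldots,6$, it is Zamolodchikov's tetrahedron equation \cite{Za},
\begin{equation}\label{tetr}
 R_{123}R_{145}R_{246}R_{356}=R_{356}R_{246}R_{145}R_{123}\,.
\end{equation}
Bazhanov and Stroganov \cite{BS} introduced (\ref{simp}) as a condition for the transfer matrices of an $n$--dimensional lattice model to commute. We call two solutions {\em equivalent} if they are related by
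\begin{equation}\label{gauge}
 R_i\ \longmapsto\ c_i\,G R_i\,G^{-1},\qquad
 G=\textstyle\bigotimes g_{jk}\,,\quad g_{jk}\in GL(V_{jk}),\quad c_i\in\C^\times .
\end{equation}
An integrable model is expected to come from a solution with {\em spectral parameters}, that is, continuous parameters which (\ref{gauge}) does not remove.

For $n=3$ such solutions exist, both with finitely many states \cite{Za,BB,SMS} and with infinitely many \cite{BKMS}. One way to solve (\ref{tetr}) is to obtain $R$ as the intertwiner of two irreducible representations \cite{KV}. Bytsko and Volkov \cite{BV} replaced the representations by a division algebra with a non--trivial center. Their $R$ is a monomial transformation times a quantum dilogarithm times a factor that the intertwining relation leaves free. They point out that its parameters can be scaled away, unlike those of \cite{Za}.

For $n\geq4$ many solutions are known. They have been built from linear maps \cite{Hi,DK}, from the pentagon and higher polygon equations \cite{KS,MM}, and by extending tetrahedron maps \cite{KR}. However, the lattice of \cite{KS} falls apart into three--dimensional layers; see \cite{Se} for a discussion and for an attempt to couple the layers. It has remained unclear whether (\ref{simp}) leads to any interacting model in four or more dimensions. Reasons for doubt come from the analysis of dispersion laws \cite{ZS} and from the size of the group generated by inversions and partial transpositions \cite{BMV}. We know of no theorem in the literature that restricts solutions of (\ref{simp}) for arbitrary $D$ without an ansatz.

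This article proves such a theorem. We assume that the solution is {\em nondegenerate} (every square matrix obtained by regrouping the indices of $R_i$ is invertible) and {\em irreducible} (a Schur--type condition on the product of two adjacent factors). Both are Zariski open conditions on the entries. The main result, Theorem~\ref{main}, says that for $n\geq4$ all $R_i$ are then Clifford operators, the finite analogues of linear canonical transformations. Consequently there are only finitely many such solutions up to equivalence, and none with $D=2$, see Corollary~\ref{rigid}. In particular, no cyclic quantum dilogarithm with a continuous parameter can enter them. Theorem~\ref{sharp} shows that such solutions exist for every $n$, that irreducibility cannot be dropped, and that Theorem~\ref{main} fails for $n=3$.

The proof uses five of the factors in (\ref{simp}), which is why it starts at $n=4$. Four factors give a commutation relation. The fifth supplies a space on which one side of this relation does not act, and this space can be doubled. Dividing the two resulting relations, we find that conjugation by $R_i$ splits into commuting two--body pieces. The rest is a version of the Eckmann--Hilton argument, followed by a version of Cartier's theorem that finite group schemes over $\C$ are reduced.

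We do not treat degenerate solutions, such as those of \cite{KS}, nor graded or infinite--dimensional ones. Proofs are collected in the Appendix.

\section{Nondegenerate and irreducible solutions}

A {\em slice} over $U'$ of an operator $Z$ on $U\otimes U'$ is an operator $(\mathrm{id}\otimes\varphi)(Z)$, where $\varphi$ is a linear form on $\End U'$. We say that $Z$ {\em acts trivially} on $U'$ if $Z=Z_0\otimes1$. A {\em product operator} is a tensor product of operators on the individual copies of $\C^D$.

An operator $R$ on $(\C^D)^{\otimes n}$ has $n$ row indices and $n$ column indices. Any division of these $2n$ indices into two sets of size $n$ turns $R$ into a square matrix, called a {\em flattening}. We call $R$ {\em nondegenerate} if all its flattenings are invertible, and we call a solution to (\ref{simp}) nondegenerate if every $R_i$ is.

For example, the flattenings of the six--vertex matrix with weights $a,b,c$ have determinants $\pm a^2(b^2-c^2)$, $\pm b^2(a^2-c^2)$ and $\pm c^2(a^2-b^2)$. The Zamolodchikov--Bazhanov--Baxter solution in the vertex form \cite{SMS} is also nondegenerate at generic angles. Its partial transposes are invertible by formulae (4.3), (4.7), (4.8) of \cite{SMS}, and its other flattenings reduce by (4.8) to circulants whose eigenvalues are given by (A.4) there. These examples are not used below.

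Let $\prec$ be a linear order on $\{1,\ldots,n+1\}$. Denote by $R_i^\prec$ the result of transposing $R_i$ in every $V_{ij}$ for which $\prec$ and $<$ order $i,j$ differently.

\begin{lem}\label{order}
If the $R_i$ satisfy (\ref{simp}), then the $R_i^\prec$ satisfy (\ref{simp}) with the factors arranged according to $\prec$.
\end{lem}

Partial transposition preserves nondegeneracy. Once an order has been chosen, we omit the superscript $\prec$.

Choose an order with first element $a$, and two consecutive elements $s\prec s'$ different from $a$. The operator $L=R_sR_{s'}$ acts on $Q\otimes V_{ss'}\otimes Y$, where $Q=V_{as}\otimes V_{as'}$ and $Y$ is the product of the remaining spaces of $R_s$ and $R_{s'}$. Keep one copy of each $V_{aj}$ and take $m$ copies of every other space. A superscript $(h)$ will indicate that an operator uses the $h$-th copies. Put
\begin{equation}\label{Km}
\begin{aligned}
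 W_m&=L^{(1)}L^{(2)}\cdots L^{(m)},\\
 K_m&=\{z\in\End Q:\ W_m^{-1}zW_m \text{ acts trivially on all copies of } V_{ss'}\}.
\end{aligned}
\end{equation}
Thus $K=\bigcap_m K_m$ consists of the operators on $Q$ that never reach the space $V_{ss'}$. We call a nondegenerate solution {\em irreducible} if $K=\C\cdot1$ for every choice of the order and of $s,s'$.

It is immediate from (\ref{Km}) that $z\in K_{m+1}$ if and only if $L^{-1}zL\in K_m\otimes1\otimes\End Y$. Hence the decreasing sequence $K_m$ is constant from $m=D^4$ on, and irreducibility says that finitely many explicit matrices have maximal rank. Moreover, $K$ is the largest subspace such that
\begin{equation}\label{hidden}
 L^{-1}KL\subset K\otimes1\otimes\End Y .
\end{equation}
For $n=2$ there is no $Y$, and $K=\C\cdot1$ means that $zL=cLz$ with $c\in\C$ has only scalar solutions $z$. This is the usual Schur property of a product of two L--operators. It holds for the six--vertex model at generic spectral parameters.

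A {\em Pauli group} is an abelian subgroup $\CP\subset PGL(D)$ whose elements span $\End\C^D$. (We do not distinguish an element of $PGL(D)$ from a matrix representing it.) The basic example is generated by the clock and shift matrices. By Schur's lemma, the elements of $\CP$ are eigenvectors for conjugation by $\CP$ with distinct characters. So they form a basis, $|\CP|=D^2$, and every character of $\CP$ occurs. An operator $R$ on $(\C^D)^{\otimes n}$ is a {\em Clifford operator} (cf.~\cite{Go}) if
\begin{equation}\label{cliff}
 R^{-1}(\CP_1\times\cdots\times\CP_n)R=\CQ_1\times\cdots\times\CQ_n
\end{equation}
for some Pauli groups. We call $\CP_j$ its {\em row groups} and $\CQ_j$ its {\em column groups}.

\begin{lem}\label{stab}
Let $R$ be a nondegenerate Clifford operator.\\
(i) Every partial transpose of $R$ is a Clifford operator. In a transposed space, the row and column groups are exchanged and transposed.\\
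(ii) For $x\in\CP_b$ write $R^{-1}xR=\bigotimes_g w_g(x)$. Each map $w_g:\CP_b\to\CQ_g$ is an isomorphism. Conversely, if $x\neq0$ acts on the $b$-th space and $R^{-1}xR$ is a product operator, then $x\in\CP_b$.\\
(iii) $D^2\geq n+1$.
\end{lem}

\section{Main construction}

Consider a nondegenerate solution and an order that begins with $a,b$. Let $S$ be the set of the other $n-1$ indices, and put
\[
 A=\End V_{ab}\,,\qquad A_s=\End V_{as}\,,\qquad A_S=\textstyle\bigotimes_{s\in S}A_s\,.
\]
Conjugation by $R_a$ defines an algebra homomorphism
\begin{equation}\label{alpha}
 \alpha:A\to A\otimes A_S\,,\qquad \alpha(x)=R_a^{-1}xR_a\,.
\end{equation}
Choose a basis $e_i$ of $A$ and write $\alpha(e_i)=\sum_j e_j\otimes u_{ji}$. The matrix $u=(u_{ji})$ is an element of $\End(A)\otimes A_S$. It acts on $A\otimes A_S$ by $x\otimes y\mapsto\alpha(x)y$.

The map $x\otimes y\mapsto xR_ay$ multiplies a flattening of $R_a$ by an arbitrary matrix, so it is injective. Hence $u$ is invertible. For $t\in S$, introduce a second copy $V'_{at}$ of $V_{at}$, with $A'_t=\End V'_{at}$. Let $u'$ be $u$ with $V_{at}$ replaced by $V'_{at}$, and define
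\begin{equation}\label{lambda}
 \lambda_t=(u')^{-1}u\ \in\ \End(A)\otimes A_S\otimes A'_t\,.
\end{equation}
In the same way, conjugation of $A$ by $R_b$ defines a matrix $v$ and a ratio $\mu_t=(v')^{-1}v$, in which the space $V_{bt}$ is doubled. Note that $R_a$, $u$ and $\lambda_t$ do not depend on how $S$ is ordered.

For a Clifford operator, Lemma~\ref{stab} gives
\begin{equation}\label{diag}
 \lambda_t=\sum_{x}\pi_x\otimes w_t(x)\otimes w_t(x)^{-1}\ \in\ \End(A)\otimes A_t\otimes A'_t\,,
\end{equation}
where $x$ runs over the row group on $V_{ab}$ and $\pi_x$ are the projectors associated with this basis of $A$. For a general operator, $\lambda_t$ involves the other spaces $V_{as}$ as well. The simplex equation restricts this dependence.

\begin{prop}\label{ratio}
Let $n\geq4$, let the order begin with $a,b,s,s'$, and let $t$ be any further index. Then all slices of $\lambda_t$ and of $u^{-1}\mu_tu$ over the tensor factors other than $Q=V_{as}\otimes V_{as'}$ belong to $K$.
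\end{prop}

Since $S$ has at least three elements, any $s\in S\setminus\{t\}$ can be completed to such a pair $s,s'$. So for an irreducible solution
\begin{equation}\label{twobody}
 \lambda_t\in\End(A)\otimes A_t\otimes A'_t\qquad\text{for all $b$ and $t$.}
\end{equation}
This is a property of the single operator $R_a$, and it characterizes Clifford operators.

\begin{prop}\label{crit}
Let $n\geq4$. A nondegenerate operator on $(\C^D)^{\otimes n}$ with property (\ref{twobody}) is a Clifford operator.
\end{prop}

\section{The higher simplex equations}

Propositions~\ref{ratio} and~\ref{crit} attach four Pauli groups to each space $V_{ij}$, namely the row and column groups of $R_i$ and of $R_j$. The statement about $u^{-1}\mu_tu$ in Proposition~\ref{ratio} serves to identify them.

\begin{thm}\label{main}
Let $n\geq4$, and let $R_1,\ldots,R_{n+1}$ be a nondegenerate irreducible solution to (\ref{simp}). Then there are Pauli groups $\CP_{ij}=\CP_{ji}\subset PGL(V_{ij})$ such that each $R_i$ normalizes $\prod_{j\neq i}\CP_{ij}$.
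\end{thm}

\begin{cor}\label{rigid}
Let $n\geq4$.\\
(i) For each $D$, the nondegenerate irreducible solutions to (\ref{simp}) form finitely many equivalence classes. There are none if $D^2\leq n$, and in particular none with two states.\\
(ii) Suppose that a family of solutions is parametrized by an irreducible algebraic variety and that one of its members is nondegenerate and irreducible. Then all members in a dense open subset are equivalent.
\end{cor}

We now test the assumptions. Let $p$ be a prime. A solution $M_1,\ldots,M_{n+1}\in GL(n,\F_p)$ to (\ref{simp}) acting on the {\em direct sum} of lines $\F_p$ gives permutation operators $R_i|x\rangle=|M_ix\rangle$ that solve (\ref{simp}) with $D=p$, see \cite{Hi}.

\begin{lem}\label{linear}
If all minors of all $M_i$ are non--zero, then this solution is nondegenerate and irreducible.
\end{lem}

The following example is a variation on the Grassmannian solutions of \cite{DK}. For $p\geq2n+2$, choose linear forms $\ell_1,\bar\ell_1,\ldots,\ell_{n+1},\bar\ell_{n+1}$ on $\F_p^n$ such that any $n$ of them are independent, for instance rows of a Vandermonde matrix. Define $M_k$ by requiring that, for all $z\in\F_p^n$,
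\begin{equation}\label{Mk}
 M_k:\ (\bar\ell_1,\ldots,\bar\ell_{k-1},\ell_{k+1},\ldots,\ell_{n+1})(z)\ \longmapsto\
 (\ell_1,\ldots,\ell_{k-1},\bar\ell_{k+1},\ldots,\bar\ell_{n+1})(z).
\end{equation}

\begin{thm}\label{sharp}
(i) For every $n$ and every prime $p\geq2n+2$, the maps (\ref{Mk}) give a nondegenerate irreducible solution to (\ref{simp}) with $D=p$.\\
(ii) For the same $n$ and $p$, there are uncountably many inequivalent nondegenerate solutions with $D=p^2$.\\
(iii) For every sufficiently large prime $p$, the tetrahedron equation has a nondegenerate irreducible solution with $D=p^2$ in which $R_1$ is not a Clifford operator.
\end{thm}

In (ii), $R_1$ is a permutation multiplied by an arbitrary function of quantities that pass through the other factors. This is the mechanism behind the free factor in the intertwiner of \cite{BV}. By Corollary~\ref{rigid}, for $n\geq4$ all but finitely many of these classes are reducible.

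The solution in (iii) is the electric star--triangle map \cite{KKS} restricted to an infinitesimal neighbourhood of a fixed point. Finite restrictions of this map were introduced in \cite{KST}, and its linearizations were studied in \cite{IK}. We have not determined whether the solution of \cite{SMS} is irreducible in our sense.

\appendix
\section{Appendix}

\begin{proof}[\bf Proof of Lemma~\ref{order}]
It suffices to exchange two consecutive indices $i,j$. Only $R_i$ and $R_j$ act on $V_{ij}$, and they have no other space in common. So transposition $\tau$ in $V_{ij}$ takes $R_iR_j$ to $R_j^\tau R_i^\tau$ and $R_jR_i$ to $R_i^\tau R_j^\tau$, and it leaves the other factors in place. Apply $\tau$ to both sides of the equation.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{stab}]
Regard $R$ as a tensor with $2n$ indices. Let $\CP_j$ act on the row indices, and let the transposed groups $\CQ_j$ act on the column indices. By (\ref{cliff}), the elements of the product of these $2n$ groups that fix $R$ up to a scalar form a subgroup $\Sigma$ of order $D^{2n}$. If an element of $\Sigma$ is trivial at $n$ indices, then its other $n$ components multiply an invertible flattening by a scalar, so they are trivial as well. Hence $\Sigma$ projects isomorphically onto the product of any $n$ of the groups. This proves (i) and the first claim of (ii).

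For the converse, expand $x=\sum c_yy$ in the basis $\CP_b$. Then $R^{-1}xR=\sum c_y\bigotimes_gw_g(y)$, and for each $g$ the $w_g(y)$ are linearly independent. Such a sum is a product operator only if it has a single term.

For (iii), consider the subgroup of $\Sigma$ that is trivial at $n-2$ chosen indices. It has order $D^4$. For each of the other $n+2$ indices, its elements trivial at that index form a subgroup of order $D^2$, and any two of these subgroups intersect trivially. Therefore $(n+2)(D^2-1)\leq D^4-1$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{ratio}]
Write the equation as $R_a\CL=\bar\CL R_a$, where $\CL=R_bR_sR_{s'}\cdots$ and $\bar\CL$ is the same product in the opposite order. Applying it $m$ times, we get
\[
 R_a\,\CL^{(1)}\cdots\CL^{(m)}=\bar\CL^{(1)}\cdots\bar\CL^{(m)}R_a\,.
\]
The operators $R_i^{(h)}$ and $R_j^{(h')}$ commute when $i\neq j$ and $h\neq h'$. So this relation takes the form
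\begin{equation}\label{train}
 R_a\,B\,W_m\,N=\bar N\,B\,R_a\,,\qquad B=R_b^{(1)}\cdots R_b^{(m)} .
\end{equation}
Here $N$ is a product of the $R_j^{(h)}$ with $j\notin\{a,b,s,s'\}$, and $\bar N$ is a product of the $R_j^{(h)}$ with $j\notin\{a,b\}$.

Let $x\in A$ and put $X=(R_aB)^{-1}x\,R_aB$. Conjugate $x$ by both sides of (\ref{train}). As $\bar N$ does not act on $V_{ab}$, we obtain
\[
 W_m^{-1}XW_m=N\,(BR_a)^{-1}x\,(BR_a)\,N^{-1}.
\]
No factor on the right acts on a copy of $V_{ss'}$. Hence $X$ commutes with the algebra
\[
 C_m=W_m\End\bigl(V_{ss'}^{(1)}\otimes\cdots\otimes V_{ss'}^{(m)}\bigr)W_m^{-1}.
\]
By (\ref{Km}), an operator on $Q$ commutes with $C_m$ if and only if it lies in $K_m$.

For $x=e_i$ we have $X=\sum_le_l\otimes(\hat vu)_{li}$, where $\hat v=v^{(m)}\cdots v^{(1)}$. Since $C_m$ acts trivially on $V_{ab}$, all entries of the invertible matrix $\hat vu$ commute with $C_m$.

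The algebra $C_m$ also acts trivially on $V_{at}$. So the entries still commute with $C_m$ after $V_{at}$ is replaced by $V'_{at}$, which turns $\hat vu$ into $\hat vu'$. Matrices whose entries commute with $C_m$ form an algebra that is closed under taking inverses. Therefore the entries of
\[
 (\hat vu')^{-1}(\hat vu)=\lambda_t
\]
commute with $C_m$. The same reasoning applies to the space $V_{bt}^{(1)}$. Doubling it turns $\hat v$ into $\hat v'=v^{(m)}\cdots v^{(2)}(v^{(1)})'$, and the entries of
\[
 (\hat v'u)^{-1}(\hat vu)=u^{-1}\mu_tu
\]
commute with $C_m$.

Apart from $Q$, the entries of these two matrices involve only spaces on which $C_m$ acts trivially. So their slices over those spaces commute with $C_m$, that is, they lie in $K_m$. This holds for every $m$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{crit}]
Fix $b$ and put $d=D^2$. Write $A_b$ for the factor $A$ in the target of (\ref{alpha}). For $g\in S\cup\{b\}$, let $A_{\hat g}$ be the tensor product of all factors of $A_b\otimes A_S$ except $A_g$. The row index in the $b$-th space and the column indices other than the $g$-th form one side of a flattening. Hence
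\begin{equation}\label{gal}
 A\otimes A_{\hat g}\to A_b\otimes A_S\,,\quad x\otimes y\mapsto\alpha(x)y\,,\quad\text{is bijective for every $g$.}
\end{equation}
Two consequences will be used. First, $\alpha(x)\in A_{\hat g}$ only for scalar $x$. Second, the slices of $\alpha(A)$ over $A_{\hat g}$ span $A_g$, because otherwise the map (\ref{gal}) would not be onto.

For $t\in S$, let $E_t\subset\End(A)$ be the space of slices of $\lambda_t$ over $A_t\otimes A'_t$, and let $F_t$ be its commutant in $\End(A)$. When $t$ is fixed, a prime indicates the replacement of $A_t$ by $A'_t$, so that $u=u'\lambda_t$.

\smallskip\noindent
{\em Step 1: $E_s\subset F_t$ for $s\neq t$.}
Let $u''$ be $u$ with both $A_s$ and $A_t$ replaced by second copies. By (\ref{twobody}), $\lambda_s$ does not involve $A_t$, and $\lambda_t$ does not involve $A_s$. Making the two replacements in either order, we get $u=u''\lambda_s\lambda_t=u''\lambda_t\lambda_s$. So $\lambda_s$ and $\lambda_t$ commute. They share only the factor $\End(A)$, hence their slices commute.

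\smallskip\noindent
{\em Step 2: $\dim E_t\geq d$.}
Let $\varphi_1,\ldots,\varphi_d$ be a basis of linear forms on $A_t$, and denote the corresponding slices by $[\varphi_j]$. The $u[\varphi_j]$ are linearly independent, by the second consequence of (\ref{gal}). We have $u[\varphi_j]=u'\,\lambda_t[\varphi_j]$ with $\lambda_t[\varphi_j]\in E_t\otimes A'_t$. If $\sum_j\lambda_t[\varphi_j]z_j=0$ for some $z_j\in A'_t$, then $\sum_ju[\varphi_j]\otimes z_j=0$, so all $z_j$ vanish. Thus $\dim(E_t\otimes A'_t)\geq d^2$.

\smallskip\noindent
{\em Step 3: $\dim F_t\leq d$.}
Let $P\subset A_{\hat t}$ be the span of the slices of $\alpha(A)$ over $A_t$. By (\ref{twobody}), $\alpha(x)=u'\lambda_t(x\otimes1)$ is a sum of terms $\alpha'(x_i)y_i$ with $y_i\in A_t\otimes A'_t$. Slicing over $A_t$ and then renaming $A'_t$ as $A_t$, we get $P\otimes1\subset\alpha(A)A_t$. Since also $\alpha(A)\subset P\otimes A_t$, it follows that
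\[
 \alpha(A)A_t=P\otimes A_t\,.
\]
The left side has dimension $d^2$ by (\ref{gal}) with $g=b$, so $\dim P=d$. It is also stable under left multiplication by $\alpha(A)$, and slicing this statement gives $PP\subset P$.

Let $f\in F_t$. Then $f$ commutes with $\lambda_t$, so $ufu^{-1}=u'f(u')^{-1}$. The left side does not involve $A'_t$ and the right side does not involve $A_t$. Hence both are equal to an operator $\tilde f$ on $A_{\hat t}$, and $\alpha(f(x))=(\tilde f\otimes\mathrm{id})\,\alpha(x)$. In particular $\tilde fP\subset P$. Consider the linear map
\[
 F_t\otimes P\to\End(P),\qquad f\otimes q\ \mapsto\ \bigl(r\mapsto\tilde f(r)\,q\bigr).
\]
If $\sum f_i\otimes q_i$ is in its kernel, then $\sum\alpha(f_i(x))q_i=0$ for all $x$. By (\ref{gal}) with $g=t$, this gives $\sum f_i\otimes q_i=0$. So the map is injective, and $d\cdot\dim F_t\leq d^2$.

\smallskip
Steps 1--3 show that $E_s=F_t$ whenever $s\neq t$. As $S$ has at least three elements, all $E_t$ and $F_t$ coincide. Their common value $E$ is a {\em commutative} subalgebra of $\End(A)$.

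\smallskip\noindent
{\em Step 4: a non--zero $x\in A$ is a common eigenvector of $E$ if and only if $\alpha(x)$ is a product operator.}
If $x$ is an eigenvector, then $\alpha(x)=\alpha'(x)y_t$ with $y_t\in A_t\otimes A'_t$. Take a non--zero slice $r$ of $\alpha(x)$ over $A_t$. After renaming, we get $r\otimes1=\alpha(x)z$ with $z\in A_t$. If $zz_0=0$, then $r\otimes z_0=0$, so $z$ is invertible and $\alpha(x)=r\otimes z^{-1}$. This holds for every $t\in S$, so $\alpha(x)$ is a product operator.

Conversely, let $\alpha(x)=\bigotimes_gw_g(x)$. By (\ref{gal}), $\alpha(x)y\neq0$ for every non--zero $y\in A_g$. So all $w_g(x)$ are invertible, and so is $x$. It follows that $\lambda_t(x\otimes1)=x\otimes w_t(x)\otimes w_t(x)^{-1}$, and $x$ is an eigenvector.

These elements $x$ form a subgroup $G_b\subset PGL(D)$. If $x_1$ and $x_2$ have the same eigenvalues, then $w_t(x_1)$ is proportional to $w_t(x_2)$. Then $\alpha(x_1^{-1}x_2)\in A_{\hat t}$, so $x_1$ is proportional to $x_2$. Thus the common eigenspaces of $E$ are one--dimensional, and $G_b$ is finite.

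\smallskip\noindent
{\em Step 5: $G_b$ is a basis of $A$.}
Otherwise $E$ is not diagonalizable. Then there are $x\in G_b$ and $\tilde x\notin\C x$ such that, for every $t$,
\[
 \lambda_t(x\otimes1)=x\otimes y_t\,,\qquad
 \lambda_t(\tilde x\otimes1)=\tilde x\otimes y_t+x\otimes\tilde y_t
\]
with $y_t,\tilde y_t\in A_t\otimes A'_t$. For the non--scalar element $\xi=\tilde xx^{-1}$, this gives
\[
 \alpha(\xi)=\alpha'(\xi)+\alpha'(x)\,\tilde y_t\,\alpha(x)^{-1}.
\]
Since $\alpha(x)$ is a product operator, the last term lies in $A_t\otimes A'_t$. Taking the trace over $A'_t$, we find $\alpha(\xi)\in A_{\hat t}+A_t$. As this holds for all $t\in S$, we have $\alpha(\xi)=\sum_g\xi_g$ with $\xi_g\in A_g$. But then $\alpha(e^{\tau\xi})=\bigotimes_ge^{\tau\xi_g}$ for all $\tau\in\C$, and $G_b$ is infinite. This is a contradiction.

\smallskip\noindent
{\em Step 6: the groups are Pauli groups.}
Fix $g$, and let $\Gamma_b$ be the image of the homomorphism $w_g:G_b\to PGL(D)$. It spans $A_g$, by Step 5 and the second consequence of (\ref{gal}). So $w_g$ is injective. For $c\neq b$, the conjugates of $G_b$ and $G_c$ by our operator commute. Hence $\Gamma_b$ and $\Gamma_c$ commute in $PGL(D)$.

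Thus $\Gamma_b$ is a basis of eigenvectors for conjugation by $\Gamma_c$, and by Schur's lemma they have distinct characters. So $\Gamma_b$ embeds in a group of characters and is abelian. By symmetry, $\Gamma_c$ is abelian. Its elements are then eigenvectors for conjugation by $\Gamma_c$, so they belong to $\Gamma_b$. Therefore $\Gamma_b$ is a Pauli group $\CQ_g$ that does not depend on $b$. Each $G_b$ is isomorphic to $\CQ_g$ and spans $A$, so it is a Pauli group too. Conjugation maps $\prod G_b$ into $\prod\CQ_g$, and the two orders are equal.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
For each $a$, Propositions~\ref{ratio} and~\ref{crit} show that $R_a$ is a Clifford operator when $a$ is put first. By Lemma~\ref{stab}(i), the same is true in every order. Take an order that begins with $a,b,s,s'$. On $V_{ab}$, let $\CP,\CQ$ be the row and column groups of $R_a$, and let $\CP',\CQ'$ be those of $R_b$. It is enough to show that these four groups coincide.

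By (\ref{diag}) applied to $R_b$, the projectors $\pi_y$, $y\in\CP'$, are slices of $\mu_t$. By Proposition~\ref{ratio} and irreducibility, the entries of $u^{-1}\pi_yu$ act trivially on $V_{as}$. Write $\alpha(x)=w_b(x)\otimes w_S(x)$ for $x\in\CP$. In the basis $\CP$, the $(x_1,x_2)$ entry of $u^{-1}\pi_yu$ is $w_S(x_1)^{-1}w_S(x_2)$ times the $(w_b(x_1),w_b(x_2))$ entry of $\pi_y$ in the basis $\CQ$. For $x_1\neq x_2$, the first factor acts non--trivially on $V_{as}$, by Lemma~\ref{stab}(ii). So the second factor vanishes, and every $\pi_y$ is diagonal in the basis $\CQ$. Hence $\CP'=\CQ$.

This says that the two indices contracted along $V_{ab}$ on the left side of (\ref{simp}) carry the same Pauli group. The statement does not depend on the order, so it holds for all pairs $a,b$. Consequently, conjugation by the left side takes every $x\in\CP$ to a product operator.

Now conjugate $x$ by the right side, where only $R_bR_a$ contributes. Write $x=\sum_{y\in\CP'}c_yy$ and $R_b^{-1}yR_b=\bar y\otimes w'(y)$, where $\bar y\in\CQ'$ and $w'(y)$ acts on the spaces $V_{bj}$, $j\in S$. The result is
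\[
 \sum_{y}c_y\,\alpha(\bar y)\otimes w'(y).
\]
Both families $\alpha(\bar y)$ and $w'(y)$ are linearly independent. So there is a single term, and in it $\alpha(\bar y)$ is a product operator. The first fact gives $\CP=\CP'$. The second gives $\bar y\in\CP$ by Lemma~\ref{stab}(ii), so $\CQ'=\CP$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{rigid}]
There are finitely many abelian groups of order $D^2$, and each has finitely many irreducible projective representations. So Pauli groups form finitely many conjugacy classes. A product of Pauli groups is finite and coincides with its centralizer in the projective linear group, so its normalizer is finite. Together with Theorem~\ref{main} and Lemma~\ref{stab}(iii), this proves (i).

In (ii), the nondegenerate irreducible members form a dense open subset. By (i), this subset is a finite union of constructible sets, one for each equivalence class. One of these sets contains a dense open subset.
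\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{linear}]
The condition on minors means that any $n$ of the $2n$ input and output coordinates of $M_i$ are independent. So all flattenings of $R_i$ are permutation matrices. Partial transposition exchanges an input with an output, so in any order we have a solution of the same kind.

Fix an order and $a,s,s'$ as in (\ref{Km}), and put $M=M_sM_{s'}$. Conjugation by $L$ takes the shift by a vector $\xi$ to the shift by $M^{-1}\xi$. It takes the character with exponent $\eta$ to the character with exponent $M^T\eta$. Hence $K$ is spanned by products of shifts and characters, and it suffices to prove the following.

\smallskip\noindent
$(*)$ {\em Let $H$ be a subspace of the plane with coordinates $(as),(as')$. Suppose that, for every $\xi\in H$, the $(ss')$ coordinate of $M^{-1}\xi$ vanishes and the projection of $M^{-1}\xi$ to the plane lies in $H$. Then $H=0$. The same holds with $M^T$ in place of $M^{-1}$.}

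\smallskip
The second claim is the first one for the solution $(M_i^T)^{-1}$, whose minors are also non--zero. To prove the first, we reduce to the Yang--Baxter equation.

An input vector for (\ref{simp}) determines $2n$ values at each of its $2n+2$ factors. Any two factors with different indices have exactly one value in common. Let $O$ consist of the factors $M_j$ with $a\prec j\prec s$ on the left side, together with the factors $M_j$ with $j\succ s'$ on the right side. Let $\Omega$ be the space of inputs for which all values at these $n-2$ factors vanish. Counting conditions, we get
\[
 \dim\Omega\geq\tbinom{n+1}{2}-n(n-2)+\tbinom{n-2}{2}=3 .
\]
Each of $M_a$, $M_s$, $M_{s'}$ shares $n-2$ values with $O$, in the same positions on both sides of the equation. For $M_s$ and $M_{s'}$ these are the outputs in the spaces that make up $Y$. Setting these values to zero reduces the three maps to $2\times2$ matrices $r_a$, $r_s$, $r_{s'}$ acting on the coordinates $(as),(as'),(ss')$. For each of these matrices, any two of its four inputs and outputs are independent.

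Suppose that an element of $\Omega$ vanishes in these three coordinates. Then all values at $M_{s'}$, $M_s$, $M_a$ on the left side vanish. Every remaining left factor then has $3+(n-3)$ zero values, so the element is zero. Hence the three coordinates identify $\Omega$ with $\F_p^3$, and
\[
 r_ar_sr_{s'}=r_{s'}r_sr_a\,.
\]

Now let $H\neq0$. The $(ss')$ coordinate of $M^{-1}\xi$ is a non--zero linear form on the plane, so $H$ is a line. For its generator $\xi$, we have $r_sr_{s'}(c\xi,0)=(\xi,0)$ with some $c\in\F_p$. The Yang--Baxter equation then gives $r_{s'}r_s(c\zeta,0)=(\zeta,0)$, where $\zeta=r_a\xi\neq0$.

In both relations, the $(as)$ input of $r_s$ equals $c$ times its $(as)$ output. In the first, the $(ss')$ output of $r_s$ vanishes, and in the second its $(ss')$ input does. In neither do both vanish, since then $\xi$ or $\zeta$ would be zero. So we have two independent points on the graph of $r_s$. The $(as)$ input and output are therefore proportional on the whole graph, which is a contradiction.
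\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{sharp}]
Part (i). Let $\Theta$ be a symmetric bilinear form on the space of linear forms on $\F_p^n$. For $i<j$, put the value $\Theta(\bar\ell_i,\ell_j)$ in the coordinate $(ij)$. Apply (\ref{Mk}) with $z=\Theta(\ell_k,\cdot)$ on the left side of (\ref{simp}), and with $z=\Theta(\bar\ell_k,\cdot)$ on the right side. The coordinate $(ij)$ then changes as follows:
\[
\begin{aligned}
 \text{left:}\quad&\Theta(\bar\ell_i,\ell_j)\to\Theta(\ell_i,\ell_j)\to\Theta(\ell_i,\bar\ell_j),\\
 \text{right:}\quad&\Theta(\bar\ell_i,\ell_j)\to\Theta(\bar\ell_i,\bar\ell_j)\to\Theta(\ell_i,\bar\ell_j).
\end{aligned}
\]
So the two sides agree on this input. If the input is zero, then all $\Theta(\ell_k,\cdot)$ vanish and $\Theta=0$. By comparing dimensions, every input arises from some $\Theta$, and (\ref{simp}) holds. Any $n$ of the forms are independent, so Lemma~\ref{linear} applies.

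\smallskip
Part (ii). Let $\phi:\F_p\to\C^\times$ be any function with $\phi(0)=1$. For a linear form $\ell$, let $\phi_\ell$ be the diagonal operator that multiplies the input of $R_1$ with parameter $z$ by $\phi(\ell(z))$. The value $\bar\ell_1(z)$ at the left copy of $M_1$ and the value $\ell_1(z)$ at the right copy are both equal to $\Theta(\ell_1,\bar\ell_1)$. Therefore
\[
 R_1\phi_{\bar\ell_1}\,R_2\cdots R_{n+1}=R_{n+1}\cdots R_2\,R_1\phi_{\ell_1}\,.
\]
Let $\hat R_j$ be the solution obtained by exchanging $\ell_1$ and $\bar\ell_1$. Then $\hat R_1=R_1$, and the same relation holds for $\hat R_j$ with $\phi_{\ell_1}$ and $\phi_{\bar\ell_1}$ exchanged. Take the tensor product of the two relations, and let $\sigma_j$ be the flip of $V_{1j}\otimes V_{1j}$. The product of all $\sigma_j$ conjugates $R_1\phi_{\bar\ell_1}\otimes R_1\phi_{\ell_1}$ into $R_1\phi_{\ell_1}\otimes R_1\phi_{\bar\ell_1}$. Hence
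\[
 T_1=R_1\phi_{\bar\ell_1}\otimes R_1\phi_{\ell_1}\,,\qquad
 T_j=(R_j\otimes\hat R_j)\,\sigma_j\quad(j\geq2)
\]
solve (\ref{simp}). All their flattenings are invertible monomial matrices.

The operator $T_1$ has the eigenvalue $1$, and $\det T_1$ takes every non--zero value as $\phi$ varies. An equivalence class fixes the spectrum of $T_1$ up to a common factor. So each class accounts for only finitely many of these values.

\smallskip
Part (iii). The birational involution
\[
 \rho(x,y,z)=\bigl(xy/\sigma,\ \sigma,\ yz/\sigma\bigr),\qquad \sigma=x+z+xyz,
\]
satisfies (\ref{tetr}), see \cite{KKS,KST}. It fixes $(x,y,z)$ when $y=x\oplus z$, where $x\oplus z=(x+z)/(1-xz)$ is an associative operation. Choose small positive rationals $t_1\neq t_3$ and $t_6$, and put $t_2=t_1\oplus t_3$, $t_5=t_3\oplus t_6$, $t_4=t_1\oplus t_3\oplus t_6$. All four factors in (\ref{tetr}) fix the point $(t_1,\ldots,t_6)$.

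At a fixed point $(x,y,z)$, the numbers $\beta_1=x/y$, $\beta_2=xz$, $\beta_3=z/y$ are positive and add up to $1$. In logarithmic coordinates centered at this point,
\begin{equation}\label{sig}
 \sigma/y=\beta_1e^{k_1}+\beta_2e^{k_1+k_2+k_3}+\beta_3e^{k_3},
\end{equation}
and the Jacobian matrix of $\rho$ is
\[
 J=\begin{pmatrix}\beta_3&1-\beta_2&\beta_1-1\\ 1-\beta_3&\beta_2&1-\beta_1\\ \beta_3-1&1-\beta_2&\beta_1\end{pmatrix}.
\]
Its entries are non--zero and $J^2=1$, so all its minors are non--zero. Take an odd prime $p$ so large that the $t_i$, the $\beta_i$, the minors of the four Jacobians, and $t_1-t_3$ are defined and non--zero modulo $p$.

Let the $i$-th variable range over the $p^2$ elements $t_i\exp(\varepsilon k+\varepsilon^2l)$ of the ring $\F_p[\varepsilon]/(\varepsilon^3)$, where $k,l\in\F_p$. Then $\rho$ becomes a permutation
\begin{equation}\label{tri}
 k\mapsto Jk\,,\qquad l\mapsto Jl+q(k)\,(-1,1,-1)^T ,
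\end{equation}
where $k,l\in\F_p^3$ and $q$ is the quadratic part of the logarithm of (\ref{sig}). The four permutation operators solve (\ref{tetr}). Their flattenings are permutation matrices, because any three of the six pairs $(k_i,l_i)$ determine first all the $k$'s and then all the $l$'s. In any order, these maps keep the form $k\mapsto Jk$, $l\mapsto Jl+{}$(a function of $k$), and the matrices $J$ form a linear solution as in Lemma~\ref{linear}.

{\em Irreducibility.} Let $\CA$ be the abelian group generated by the characters of the $k$'s and the shifts of the $l$'s. Conjugation by $L$ acts on $\CA$ through the linear solution. In particular it takes elements of $\CA$ to product operators, so $K$ is stable under conjugation by $\CA$. Let $z\in K$ be an eigenvector. Its character is a pair $(\xi,\eta)$, which records how $z$ shifts $k$ and how it responds to shifts of $l$. The character of $L^{-1}zL$ is $(M^{-1}\xi,M^T\eta)$, where $M$ is the product of the two matrices $J$. By (\ref{hidden}), the vectors $\xi$ that occur span a subspace as in $(*)$, and so do the vectors $\eta$. Hence they vanish, and $K$ commutes with $\CA$. The part of $\CA$ acting on $Q$ spans a maximal commutative subalgebra of $\End Q$, so $K$ lies in this span. There conjugation by $L$ is given by the linear solution, and $(*)$ again shows that $K=\C\cdot1$.

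{\em $R_1$ is not a Clifford operator.} Suppose that it is, and let $\CP$ be its row group on the middle space. Put $\omega=e^{2\pi i/p}$, and let $X$ be the shift of $l_2$. By (\ref{tri}) and Lemma~\ref{stab}(ii), both $\omega^{k_2}$ and $X$ lie in $\CP$. Every character of $\CP$ occurs, so $\CP$ contains an element that commutes with these two in the same way as $\omega^{l_2}$ does. It has the form $\omega^{l_2}\sum_jf_j(k_2)X^j$.

The conjugate of $X$ by $R_1$ shifts each of $l_1,l_2,l_3$ by a non--zero amount. So the conjugate of our element can be a product operator only if a single $f_j=f$ is non--zero. Then $f$ vanishes nowhere, and
\[
 F(k)=f\bigl((Jk)_2\bigr)\,\omega^{q(k)}
\]
is a product of functions of $k_1$, $k_2$, $k_3$ separately.

By (\ref{sig}), the coefficients of $k_1k_2$ and $k_2k_3$ in $q$ are $\beta_2\beta_3$ and $\beta_1\beta_2$. Let $h_i$ be the multiple of the $i$-th basis vector for which $(Jh_i)_2=1$. The relation $F(h_i+h_2)F(0)=F(h_i)F(h_2)$ for $i=1$ and $i=3$ gives
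\[
 \omega^{\beta_3/(1-\beta_3)}=\frac{f(1)^2}{f(0)f(2)}=\omega^{\beta_1/(1-\beta_1)}.
\]
Hence $\beta_1=\beta_3$ in $\F_p$, that is, $t_1=t_3$ modulo $p$. This is a contradiction.
\end{proof}

\begin{thebibliography}{BKMS}
\small
\bibitem[BB]{BB} V.~Bazhanov, R.~Baxter, {\em New solvable lattice models in three dimensions}, J. Stat. Phys. {\bf 69} (1992) 453--485.
\bibitem[BKMS]{BKMS} V.~Bazhanov, R.~Kashaev, V.~Mangazeev, S.~Sergeev, {\em Quantum dilogarithms and new integrable lattice models in three dimensions}, arXiv:2512.23338.
\bibitem[BS]{BS} V.~Bazhanov, Yu.~Stroganov, {\em Conditions of commutativity of transfer matrices on a multidimensional lattice}, Theor. Math. Phys. {\bf 52} (1982) 685--691.
\bibitem[BMV]{BMV} M.~Bellon, J.-M.~Maillard, C.~Viallet, {\em On the symmetries of integrability}, arXiv:hep-th/9112067.
\bibitem[BV]{BV} A.~Bytsko, A.~Volkov, {\em Tetrahedron equation, Weyl group, and quantum dilogarithm}, Lett. Math. Phys. {\bf 105} (2015) 45--61.
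\bibitem[DK]{DK} A.~Dimakis, I.~Korepanov, {\em Grassmannian--parameterized solutions to direct--sum polygon and simplex equations}, arXiv:2009.02352.
\bibitem[Go]{Go} D.~Gottesman, {\em Stabilizer codes and quantum error correction}, arXiv:quant-ph/9705052.
\bibitem[Hi]{Hi} J.~Hietarinta, {\em Permutation--type solutions to the Yang--Baxter and other $n$--simplex equations}, J. Phys. A {\bf 30} (1997) 4757--4771.
\bibitem[IK]{IK} S.~Igonin, S.~Konstantinou-Rizos, {\em Algebraic and differential--geometric constructions of set--theoretical solutions to the Zamolodchikov tetrahedron equation}, arXiv:2110.05998.
\bibitem[KV]{KV} M.~Kapranov, V.~Voevodsky, {\em 2--categories and Zamolodchikov tetrahedra equations}, Proc. Sympos. Pure Math. {\bf 56}, Part 2 (1994) 177--259.
\bibitem[KKS]{KKS} R.~Kashaev, I.~Korepanov, S.~Sergeev, {\em Functional tetrahedron equation}, Theor. Math. Phys. {\bf 117} (1998) 1402--1413.
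\bibitem[KS]{KS} R.~Kashaev, S.~Sergeev, {\em On pentagon, ten--term, and tetrahedron relations}, Commun. Math. Phys. {\bf 195} (1998) 309--319.
\bibitem[KR]{KR} S.~Konstantinou-Rizos, {\em Birational solutions to the set--theoretical 4--simplex equation}, arXiv:2211.16338.
\bibitem[KST]{KST} I.~Korepanov, G.~Sharygin, D.~Talalaev, {\em Cohomologies of $n$--simplex relations}, arXiv:1409.3127.
\bibitem[MM]{MM} S.~M.~Mihalache, T.~Mochida, {\em Constructing solutions of simplex equations from polygon equations}, arXiv:2510.12905.
\bibitem[Se]{Se} S.~Sergeev, {\em ``Pentagonal algebra'' and four--simplex equation}, arXiv:2407.05299.
\bibitem[SMS]{SMS} S.~Sergeev, V.~Mangazeev, Yu.~Stroganov, {\em The vertex formulation of the Bazhanov--Baxter model}, arXiv:hep-th/9504035.
\bibitem[ZS]{ZS} V.~Zakharov, E.~Schulman, {\em Degenerative dispersion laws, motion invariants and kinetic equations}, Physica D {\bf 1} (1980) 192--202.
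\bibitem[Za]{Za} A.~Zamolodchikov, {\em Tetrahedron equations and the relativistic S--matrix of straight--strings in $2+1$ dimensions}, Commun. Math. Phys. {\bf 79} (1981) 489--505.
\end{thebibliography}

\end{document}
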